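\documentclass[centertags,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\Zb}{\bar{Z}}
\newcommand{\fb}{\bar{f}}
\newcommand{\ub}{\bar{u}}
\newcommand{\at}{\tilde{a}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
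\DeclareMathOperator{\dv}{div}

\title{Short proofs of the structure and lifting theorems\\
       for special metacyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Wewers showed that the stable reduction of a special metacyclic cover of the
  projective line is inseparable over a single component, and that every
  special degeneration datum in characteristic $p$ lifts to such a cover. We
  give short proofs of both theorems. The first comes down to a fact about
  polynomials of degree less than $p$, applied to a vector field on one
  component. The second comes down to two Taylor coefficients of a Kummer
  equation and a genus count. The same coefficients show exactly where the
  branch points of a special cover can lie.
\end{abstract}

%------------------------------------------------------------------

\section*{Introduction}

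Raynaud \cite{Ray99} studied Galois covers of $\PP^1$ with three branch points
and bad reduction at a prime $p$ which divides the order of the group exactly
once. His method replaces such a cover by an auxiliary cover, which has a
smaller group and more branch points. Wewers \cite{W1} isolated the resulting
covers with group $\ZZ/p\rtimes\ZZ/m$, called them {\em special}, and
classified them in two theorems. The purpose of this paper is to prove these
two theorems by more elementary means.

\vspace{1ex}
We recall the statements; full definitions are in Sections \ref{sec1} and
\ref{sec3.1}. Let $k$ be an algebraically closed field of characteristic
$p>0$, let $K_0$ be the fraction field of $W(k)$, and let $v$ be the valuation
of an algebraic closure $\Kb$ with $v(p)=1$. Let $m$ divide $p-1$, and let
$a_1,\ldots,a_r$ be positive integers with sum $m$. A metacyclic cover
$f:Y\to\PP^1_{\Kb}$ of type $(x_i;a_i)$ is obtained from the curve
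$z^m=\prod_i(x-x_i)^{a_i}$ by taking a suitable \'etale $p$-cyclic cover. Let
$\fb:\Yb\to\Xb$ be its stable reduction. The cover is special if $\Xb$ has $r$
tails, one for each branch point, if these are the only components over which
$\fb$ is separable, and if the upper ramification jump over the $i$th tail is
$a_i/m$ for $i\leq 3$ and $1+a_i/m$ for $i>3$.

\begin{thmA}[Wewers]
  If $f$ is special, then $\Xb$ consists of the $r$ tails and one further
  component, which meets each tail in one point. If $x_1,x_2,x_3$ are
  $0,1,\infty$, then the reductions $\tau_1,\ldots,\tau_r\in\PP^1(k)$ of the
  branch points are distinct.
\end{thmA}

A special cover determines an $m$-cyclic cover $\Zb_0\to\PP^1_k$ branched at
the $\tau_i$, and on it a logarithmic differential $\omega_0$ which is an
eigenvector for $\ZZ/m$ and has prescribed zeros. Any pair $(\Zb_0,\omega_0)$
with these properties is called a {\em special degeneration datum}.

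\begin{thmB}[Wewers]
  Let $(\Zb_0,\omega_0)$ be a special degeneration datum, and let
  $x_i\in\PP^1(K_0)$ be lifts of the $\tau_i$. Up to isomorphism, exactly one
  special cover with branch points $x_i$ gives rise to $(\Zb_0,\omega_0)$. It
  is defined over the subfield of $K_0(\zeta_p)$ of degree $(p-1)/m$ over
  $K_0$.
\end{thmB}

In its full form \cite[\S 3.1]{W1}, the existence and uniqueness statement
allows the $x_i$ to be arbitrary $\Kb$-points of certain closed disks $\D_i$.
Theorem \ref{thm2} below is this full form. It also says that the condition
$x_i\in\D_i$ is necessary. That question is left open in \cite{W1}. It was
settled in \cite{W2} with the help of the equivariant cotangent complex
\cite{W3}; see the survey \cite[\S 3.4]{W4}.

\vspace{1ex}
The proof of Theorem A in \cite{W1} rests on the degeneration theory of
$\mu_p$-torsors. It attaches invariants to all edges of the dual tree of $\Xb$,
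determines them by induction, and ends with a computation that needs the
bijectivity of the Cartier operator on an eigenspace. The method is extended in
\cite{W2}, where ramification indices divisible by $p$ are also allowed (we do
not treat those). We look at a single component of $\Yb$. An automorphism
$\psi$ of order $p$ acts trivially on it, and the leading term of $\psi-1$ is a
vector field. If Theorem A failed, this vector field would give a polynomial
$P$ of degree less than $p$, with at least two roots, such that $\diff x/P$ is
exact. There is no such polynomial.

The proof of Theorem B in \cite{W1} first lifts a line bundle of order $p$. To
see that the resulting cover is special, it classifies the possible trees,
excludes the wrong ones by the monodromy action, and moves the branch points by
formal patching. We keep the first step and replace the other three. The Kummer
equation exhibits an Artin--Schreier curve over each disk $\D_i$, and these
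curves account for all of the missing genus. The dependence on the branch
points is given by Taylor's formula to first order.

Several of the ideas are borrowed. The plan of proving Theorem A by excluding
an exact differential is due to Wewers. So is the construction of the lift
(Lemma \ref{piclem}), which relies on work of Bouw \cite{Bouw}. Applying
Weierstrass preparation to $\psi(t)-t$ goes back to Green and Matignon
\cite{GM} for disks and to Henrio \cite{Henrio} for annuli, and our vector
field is dual, up to Frobenius, to their differential form. Lemma \ref{polylem}
is a form of the degree argument behind the equidistance theorem of \cite{GM}
for conductors less than $p$. Finding Artin--Schreier components from Taylor
expansions and then counting genera is a familiar method for $p$-cyclic covers
of the line, see Lehr \cite{Lehr} and Matignon \cite{Mat}. We prove what we
need of all this. The proofs of Theorems A and B assume only general facts on
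semistable curves, Weierstrass preparation, Kummer theory, deformation of line
bundles and Galois descent.

%------------------------------------------------------------------

\section{Special covers} \label{sec1}

This section fixes the definitions. The proof of Theorem A does not use the
structure of the Galois group, so we first define special reduction for a
general group. Metacyclic covers appear in Section \ref{sec1.3}.

\subsection{The stable model} \label{sec1.1}

We keep the notation $k$, $K_0$, $\Kb$, $v$ of the introduction. We fix a
primitive $p$th root of unity $\zeta_p\in\Kb$ and put $\lambda:=\zeta_p-1$, so
that $v(\lambda)=1/(p-1)$. The letter $K$ denotes a finite extension of $K_0$,
enlarged whenever necessary, with valuation ring $R$ and maximal ideal $\m$.
(Every complete discretely valued field of characteristic $0$ with residue
field $k$ is such an extension.) A bar denotes reduction modulo $\m$.

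Let $G$ be a finite group whose order is divisible by $p$ but not by $p^2$. Let
$f:Y\to\PP^1$ be a connected $G$-cover over $\Kb$ with at least three branch
points and with all ramification indices prime to $p$. Let $Y_R$ be the stable
model of $Y$, marked by the ramification points, and put $X_R:=Y_R/G$. The
special fiber $\fb:\Yb\to\Xb$ of the quotient map is the {\em stable reduction}
of $f$. The model $X_R$ is semistable \cite[Appendice]{Ray90}, so $\Xb$ is a
tree of projective lines. We use two standard facts.

\begin{itemize}
\item[(a)] An automorphism of an open annulus which exchanges the two ends has
  a fixed point. Since the ramification points specialize to smooth points, no
  element of $G$ exchanges the branches at a node of $\Yb$. Hence the nodes of
  $\Yb$ are the points above the nodes of $\Xb$, and the components of $\Yb$
  are smooth.
\item[(b)] Let $C$ be a component of $\Yb$, with stabilizer $G_C$, and let
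  $I_C\subset G_C$ be the subgroup acting trivially on $C$. The curve $C/G_C$
  is purely inseparable over its image in $\Xb$, so it is a projective line.
  Since $\Yb$ is reduced, $|I_C|$ is the inseparable degree of $\fb|_C$, which
  is $1$ or $p$. Suppose that $|I_C|=p$ and that $C$ has no marked point. Then
  $C\to C/G_C$ is a Galois cover of degree prime to $p$. It is ramified only at
  nodes of $\Yb$, because an automorphism of an open disk of finite order prime
  to $p$ has a fixed point.
\end{itemize}

\subsection{Special reduction} \label{sec1.2}

A component of $\Xb$ is a {\em tail} if it contains exactly one node, and is
{\em interior} otherwise. Consider the following condition.
\begin{itemize}
\item[(S1)] The curve $\Xb$ has $r\geq 3$ tails $\Xb_1,\ldots,\Xb_r$, and all
  branch points specialize to tails. The map $\fb$ is separable over the tails
  and inseparable over the interior components.
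\end{itemize}
Assume (S1), and let $\xi\in\Yb$ lie above the node of $\Xb_i$. The stabilizer
of $\xi$ has order $pm_i$, with $m_i$ prime to $p$. It acts faithfully on the
component through $\xi$ which lies above $\Xb_i$. If $t$ is a uniformizer of
that component at $\xi$ and $\psi$ is an element of order $p$ fixing $\xi$, we
put
\[
   h_i:=\ord_\xi(\psi^*t/t-1),\qquad \sigma_i:=h_i/m_i .
\]
These are the lower and the upper ramification jump. Throughout the paper,
\[
   \nu_i:=0\quad\text{for } i\leq 3,\qquad \nu_i:=1\quad\text{for } i>3 .
\]

\begin{defn} \label{reddef}
  The cover $f$ has {\em special reduction} if (S1) holds and, for some
  numbering of the tails,
  \begin{itemize}
  \item[(S2)] $\sigma_i=\nu_i+s_i$, with $s_i>0$ and $s_1+\cdots+s_r=1$.
  \end{itemize}
\end{defn}

\begin{exa} \label{threeexa}
  Suppose that $f$ has three branch points and bad reduction. Raynaud shows
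  that (S1) holds, that the branch points lie on three different tails, that
  $\sigma_i>1$ for all other tails, and that $\sum_i(1-\sigma_i)=2$. See
  \cite[3.1.2, 3.3.5, 3.4.2]{Ray99}, and \cite[\S 1]{W2} for the formulation
  with marked models. Thus $f$ has special reduction. Theorem \ref{thm1}
  therefore applies directly to the curve $\Xb$, which $f$ shares with its
  auxiliary cover. Nothing below depends on this example.
\end{exa}

\subsection{Metacyclic covers} \label{sec1.3}

Let $m$ divide $p-1$ and let $\chi:\ZZ/m\to\ZZ_p^\times$ be an injective
character. We also write $\chi$ for its reduction modulo $p$, and $M_\chi$ for
the $\chi$-eigenspace of a $\ZZ_p[\ZZ/m]$-module $M$. The functor
$M\mapsto M_\chi$ is exact. Let $H:=\ZZ/p\rtimes_\chi\ZZ/m$.

Let $a_1,\ldots,a_r$ be positive integers with $r\geq 3$ and $\sum_ia_i=m$; in
particular $p\geq 5$. For distinct points $x_1,\ldots,x_r\in\PP^1(\Kb)$, let
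$Z\to\PP^1$ be the $m$-cyclic cover
\begin{equation} \label{Zeq}
   z^m=\prod_{x_i\neq\infty}(x-x_i)^{a_i},\qquad
   \phi_a^*z=\chi(a)z\quad(a\in\ZZ/m).
\end{equation}
Covers are connected, so $\gcd(a_1,\ldots,a_r)=1$. We write $a_i/m=\at_i/m_i$
in lowest terms; then $m_i$ is the ramification index above $x_i$.

A {\em metacyclic cover of type $(x_i;a_i)$} is an $H$-cover $f:Y\to\PP^1$ such
that $Y/(\ZZ/p)\cong Z$ as $\ZZ/m$-covers and $Y\to Z$ is \'etale. By Kummer
theory, a connected \'etale $\ZZ/p$-cover of $Z$ has an equation
\begin{equation} \label{Yeq}
   y^p=u,\qquad \dv(u)=pE,\qquad \psi^*y=\zeta_p\,y,
\end{equation}
where $\psi$ is the standard generator of $\ZZ/p$. It is classified by the
nonzero element $L:=\OO(E)$ of $\Pic(Z)[p]$. The automorphism $\phi_a$ has a
lift which conjugates $\psi$ to $\psi^{\chi(a)}$ if and only if
$\phi_a^*L\cong L^{\chi(a)}$. An extension of $\ZZ/m$ by $\ZZ/p$ splits,
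uniquely up to conjugation. Hence metacyclic covers of type $(x_i;a_i)$,
together with an identification $Y/(\ZZ/p)\cong Z$, are classified by the
nonzero elements $L$ of $\Pic(Z)[p]_\chi$. Changing the identification replaces
$L$ by one of the $L^{\chi(a)}$.

\begin{defn} \label{specialdef}
  A metacyclic cover of type $(x_i;a_i)$ is {\em special} if (S1) holds, with
  $r$ tails and with $x_i$ specializing to $\Xb_i$, and if
  $\sigma_i=\nu_i+a_i/m$ for some numbering of the branch points.
\end{defn}

A special cover has special reduction, with $s_i=a_i/m$. The two meanings of
$m_i$ agree, because the $m$-cyclic cover of $\Xb_i$ is tame and branched only
at the node and at the specialization of $x_i$.

\begin{rem}
  The definition in \cite{W1} asks only that exactly three of the numbers
  $\sigma_i-a_i/m$ vanish. As observed there, this is the same condition. Here
  is the reason. The special fiber $\Zb$ of $Y_R/(\ZZ/p)$ has $m/m_i$ rational
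  components above $\Xb_i$. Each is covered by a curve $w^p-w=F(T)$, where $F$
  is a polynomial of degree $h_i$ on which the stabilizer of the component acts
  through $\chi$. So $h_i\equiv\at_i\pmod{m_i}$, and $\sigma_i-a_i/m$ is an
  integer $\geq 0$. Over the other components $\Yb\to\Zb$ is purely
  inseparable, and the two curves have the same dual graph. Thus
  $g_Y-g_Z=\sum_i(m/m_i)(p-1)(h_i-1)/2$. By the Hurwitz formula this means
  $\sum_i(\sigma_i-a_i/m)=r-3$. If exactly three terms vanish, the others are
  equal to $1$.
\end{rem}

%------------------------------------------------------------------

\section{The shape of the stable reduction} \label{sec2}

In this section we prove the following theorem.

\begin{thm} \label{thm1}
  If $f$ has special reduction, then $\Xb$ has exactly one interior component
  $\Xb_0$.
\end{thm}

Theorem A is a consequence. Indeed, for a special metacyclic cover, contracting
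the tails gives a smooth model of $\PP^1$ on which the $x_i$ have distinct
reductions. A smooth model is determined by three points with distinct
reductions. So this model is $\PP^1_R$ as soon as $x_1,x_2,x_3$ are distinct
modulo $\m$.

We construct the vector field in Section \ref{sec2.1} and prove the lemma on
polynomials in Section \ref{sec2.2}. Section \ref{sec2.3} puts the two
together.

\subsection{The vector field on an inseparable component} \label{sec2.1}

For a nonzero $k$-derivation $\partial$ of the function field of a smooth curve
and a uniformizer $t$ at a point $\xi$, we have $\partial t\neq 0$, and we put
$\ord_\xi\partial:=\ord_\xi(\partial t)$.

\begin{lem} \label{fieldlem}
  Assume {\rm (S1)}, and let $C$ be a component of $\Yb$ above an interior
  component. There is a nonzero $k$-derivation $\partial$ of $k(C)$ with the
  following properties.
  \begin{enumerate}
  \item The elements of $G_C$ multiply $\partial$ by elements of
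    $\FF_p^\times$.
  \item $\partial^p=c\,\partial$ for some $c\in k$.
  \item $\ord_\xi\partial=0$ if $\xi\in C$ is a smooth point of $\Yb$.
  \item $\ord_\xi\partial=1-h_i$ if $\xi\in C$ lies above the node of the tail
    $\Xb_i$.
  \end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ generate $I_C$, and let $B$ be the local ring of $Y_R$ at the
generic point of $C$. It is a discrete valuation ring with maximal ideal
$\m B$. The image of $\psi^*-1:B\to B$ generates an ideal $\pi B$, with
$0\neq\pi\in\m$. Write
\[
     \psi^*=1+\pi D .
\]
The map $D$ is $R$-linear, and $D(ab)=a\,Db+b\,Da+\pi\,Da\,Db$. So it reduces
to a nonzero derivation $\partial$ of $k(C)$. The group $G_C$ normalizes $I_C$,
and $((\psi^*)^j-1)/\pi$ reduces to $j\partial$. This proves (i).

Expanding $(1+\pi D)^p=1$ gives $\pi^{p-1}D^p=-p\,(D+\pi D_1)$ for some
endomorphism $D_1$ of $B$. Evaluating at an element $a$ for which $Da$ is a
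unit shows that $p/\pi^{p-1}\in R$. Dividing by $\pi^{p-1}$ and reducing, we
get (ii).

For (iii) and (iv) we use that $\psi$ has no fixed point on $Y$. Let $\xi$ be a
smooth point, and let $t\in\OO_{Y_R,\xi}$ lift a uniformizer. Then
$\psi^*t-t\in R[[t]]$ has no zero on the open unit disk. By Weierstrass
preparation it is a constant times a unit. This proves (iii).

In (iv), let $C'$ be the other component through $\xi$. Since $C'\neq C$, we
can choose $t,t'\in\OO_{Y_R,\xi}$, restricting to uniformizers of $C$ and $C'$
respectively, such that the completed local ring is $R[[t,t']]/(tt'-e)$ with
$e\in\m$. The element $q:=\psi^*t'/t'-1$ of this ring has no zero on the open
annulus. By Weierstrass preparation it is the product of a constant, a power of
$t'$ and a unit. Its restriction to $C'$ has order $h_i$, so
$q=(t')^{h_i}\cdot\text{unit}$. Since $tt'$ is invariant,
\[
    \psi^*t-t=-\frac{tq}{1+q}=e^{h_i}\,t^{1-h_i}\cdot\text{unit}.
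\]
This proves (iv).
\end{proof}

\subsection{Polynomials of degree less than $p$} \label{sec2.2}

\begin{lem} \label{polylem}
  Let $P\in k[x]$ have degree $d$ with $0<d<p$. If the derivation
  $\theta:=P\,\diff/\diff x$ of $k(x)$ is nilpotent, then $P$ has only one
  root.
\end{lem}

\begin{proof}
Choose $a\in k(x)$ with $\theta a\neq 0$ and $\theta^2a=0$. Then
$\theta(a/\theta a)=1$, so $\diff x/P$ is exact and has no residues. All
exponents in the partial fraction decomposition of $1/P$ therefore lie between
$2$ and $p-1$. Integrating term by term, we get $F\in k(x)$ with $F'=1/P$ and
$F(\infty)=0$. If $P$ has $n$ distinct roots, then $F$ has $d-n$ poles, counted
with multiplicity. So the order $N$ of its zero at $\infty$ satisfies
$0<N\leq d-n<p$. It follows that $F'$ vanishes at $\infty$ to order exactly
$N+1$. Hence $d=N+1\leq d-n+1$, and $n=1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}} \label{sec2.3}

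The interior components form a tree, which is nonempty because $r\geq 3$.
Suppose that it has more than one vertex. Then it has at least two ends, and
one of them meets at most one of the tails $\Xb_1,\Xb_2,\Xb_3$. Call this
component $\Xb'$. It meets one other interior component, and it meets the tails
$\Xb_i$ for $i$ in a nonempty proper subset $S$ of $\{1,\ldots,r\}$. By (S2)
and the choice of $\Xb'$,
\begin{equation} \label{Seq}
   0<s:=\sum_{i\in S}s_i<1,\qquad \kappa:=\sum_{i\in S}(1-\nu_i)\leq 1 .
\end{equation}

Let $C$ be a component of $\Yb$ above $\Xb'$, and let $\partial$ be as in Lemma
\ref{fieldlem}. Choose a coordinate $x$ on $C/G_C$ which is $\infty$ above the
node joining $\Xb'$ to the other interior component. Let $\alpha_i\in k$ be its
value above the node of $\Xb_i$, for $i\in S$. By Section \ref{sec1.1} (b), the
map $x:C\to\PP^1_k$ is tame and unramified away from $\infty$ and the
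$\alpha_i$. Its ramification index above $\alpha_i$ is $m_i$.

Write $\partial=w\,\diff/\diff x$ with $w\in k(C)$. By Lemma \ref{fieldlem} (i),
$w^{p-1}\in k(x)$. By (iii) and (iv), $w$ has order $m_i-h_i$ above $\alpha_i$
and no other zero or pole above the affine line. Thus
\[
   w^{p-1}=\text{const}\cdot\prod_{i\in S}(x-\alpha_i)^{(p-1)(1-\sigma_i)} .
\]
In particular the numbers $(p-1)s_i$ with $i\in S$ are positive integers. Put
\[
   P:=\prod_{i\in S}(x-\alpha_i)^{(p-1)s_i+1-\nu_i}.
\]
This polynomial has $|S|$ distinct roots. By \eqref{Seq} its degree is
$(p-1)s+\kappa<p$. The exponent of $x-\alpha_i$ in $Pw^{p-1}$ is $p(1-\nu_i)$,
so $P=g^pw$ for some $g\in k(C)$. In other words,
\begin{equation} \label{Peq}
     P\,\frac{\diff}{\diff x}=g^p\,\partial .
\end{equation}

Let $\xi\in C$ lie above $\infty$, with ramification index $n$. There $w$ has
order $n(s-\kappa)$ and $\diff/\diff x$ has order $n+1$. By \eqref{Seq},
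\[
     \ord_\xi\partial=1+n(1-\kappa+s)>1 .
\]
So $\partial$ strictly increases the order at $\xi$ of every nonzero function,
and the relation $\partial^p=c\,\partial$ forces $c=0$. Since $\partial$
commutes with multiplication by $g^p$, the derivation \eqref{Peq} is nilpotent.
Lemma \ref{polylem} now gives $|S|=1$.

Thus $C$ is a tame cover of the line with at most two branch points. It is
therefore rational and has a single point above each of the two nodes of
$\Xb'$. It has no marked point, by (S1). This contradicts the stability of
$\Yb$. \qed

%------------------------------------------------------------------

\section{Lifting special degeneration data} \label{sec3}

We now turn to Theorem B, whose full form is stated in Section \ref{sec3.1}. In
Section \ref{sec3.2} we show that a degeneration datum has exactly one
metacyclic lift for every choice of branch points. Section \ref{sec3.3}
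computes the first terms of its Kummer equation. In Section \ref{sec3.4} we
read off the stable reduction from these terms.

\subsection{The differential of a metacyclic cover} \label{sec3.1}

Let $\tau_1,\ldots,\tau_r\in\PP^1(k)$ be distinct. After a change of coordinate
over $W(k)$ we may assume that $\tau_i\neq\infty$. Let $x_i\in R$ be lifts of
the $\tau_i$, and let $Z_R$ be the normalization of $\PP^1_R$ in the cover
\eqref{Zeq}. It is smooth over $R$, and its special fiber $\Zb_0$ is the curve
$z^m=\prod_i(x-\tau_i)^{a_i}$. At a point above $\tau_i$, the completed local
ring is $R[[t]]$, where
\begin{equation} \label{teq}
   t^{m_i}=x-x_i,\qquad z=t^{\at_i}\cdot(\text{a unit of }R[[x-x_i]]).
\end{equation}
So the stabilizer of this point in $\ZZ/m$ acts on $t^n$ through $\chi$ if and
only if $n\equiv\at_i\pmod{m_i}$.

Let $f$ be a metacyclic cover of type $(x_i;a_i)$, given by \eqref{Yeq}. After
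multiplication by a constant, $u$ restricts to a nonzero rational function
$\ub$ on $\Zb_0$. We say that $f$ {\em gives rise to}
$(\Zb_0,\diff\ub/\ub)$. The differential depends only on $L$. Another
identification $Y/(\ZZ/p)\cong Z$ replaces it by its pullback under some
$\phi_a$.

For the rest of the paper we put $h_i:=\nu_im_i+\at_i$. For a special cover
this agrees with the notation of Section \ref{sec1.2}.

\begin{defn} \label{datumdef}
  A {\em special degeneration datum} is a pair $(\Zb_0,\omega_0)$, with $\Zb_0$
  as above and $\omega_0$ a regular differential on $\Zb_0$, such that
  \begin{enumerate}
  \item $\omega_0=\diff\ub/\ub$ for some $\ub\in k(\Zb_0)^\times$,
  \item $\phi_a^*\omega_0=\chi(a)\,\omega_0$ for all $a\in\ZZ/m$, and
  \item $\omega_0$ has order $h_i-1$ at the points above $\tau_i$, and has no
    other zeros.
  \end{enumerate}
\end{defn}

Every special cover gives rise to such a datum, see Proposition
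\ref{datumprop}. Choose lifts $\xt_i\in W(k)$ of the $\tau_i$, and put
\[
   \rho_i:=\frac{p\,m_i}{(p-1)\,h_i},\qquad
   \D_i:=\{\,x\in\Kb\mid v(x-\xt_i)\geq\rho_i\,\}.
\]

\begin{thm} \label{thm2}
  Let $(\Zb_0,\omega_0)$ be a special degeneration datum, and let
  $x_1,\ldots,x_r\in\Kb$ be lifts of $\tau_1,\ldots,\tau_r$.
  \begin{enumerate}
  \item Up to isomorphism, exactly one metacyclic cover $f$ of type $(x_i;a_i)$
    gives rise to $(\Zb_0,\omega_0)$.
  \item If $x_i\in\D_i$ for all $i$, then $f$ is special, and its tails
    correspond to the disks $\D_i$.
  \item If all $x_i$ lie in $K_0$, then $f$ is special and is defined, as an
    $H$-cover, over the subfield of $K_0(\zeta_p)$ of degree $(p-1)/m$ over
    $K_0$.
  \item If $f$ is special and $x_i\in\D_i$ for $i\leq 3$, then $x_i\in\D_i$ for
    all $i$.
  \end{enumerate}
\end{thm}

The condition on $x_1,x_2,x_3$ in (iv) only normalizes the coordinate.

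We record some inequalities. Since $\omega_0$ is regular, $\dv(\ub)$ is
divisible by $p$. After multiplying $\ub$ by a $p$th power, we may assume that
it is a unit at all points above the $\tau_i$. Then $h_i-1$ is the order of
$\diff\ub$ at such a point, so $p\nmid h_i$. As $m_i\leq p-1$, we have
$h_i\leq p\,\at_i$, and equality is now excluded. Together with $\at_i<m_i$
this gives
\begin{equation} \label{numeq}
   h_i<p\,\at_i,\qquad \rho_i>1\ \text{ for } i\leq 3,\qquad
   \tfrac12<\rho_i<1\ \text{ for } i>3 .
\end{equation}

\subsection{Lifting the line bundle} \label{sec3.2}

In the next lemma, $K$ may be any finite extension of $K_0$ containing the
$x_i$. We write $Z_A:=Z_R\otimes_RA$.

\begin{lem} \label{piclem}
  Let $A=R$ or $A=R/\m^n$ with $n\geq 1$. Then the restriction map
  $\Pic(Z_A)[p]_\chi\to\Pic(\Zb_0)[p]_\chi$ is bijective.
\end{lem}

\begin{proof}
Consider the $\chi$-part of the direct image of $\OO_{\Zb_0}$ on $\PP^1_k$.
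Over the affine line it is generated by $z$, because $0<a_i<m$. At $\infty$ it
is generated by $z/x$, because $\sum_ia_i=m$. So it is $\OO(-1)$, and
$V:=H^1(\Zb_0,\OO)$ satisfies $V_\chi=0$.

Put $P_n:=\Pic(Z_{R/\m^n})$. The restriction $P_{n+1}\to P_n$ is surjective
with kernel $V$. The snake lemma for multiplication by $p$ gives an exact
sequence of $\FF_p[\ZZ/m]$-modules
\[
   0\to V\to P_{n+1}[p]\to P_n[p]\to V .
\]
Hence $P_{n+1}[p]_\chi\cong P_n[p]_\chi$. Finally,
$\Pic(Z_R)=\varprojlim P_n$ by Grothendieck's existence theorem.
\end{proof}

Since $Z_R$ is smooth with connected special fiber, $\Pic(Z_R)=\Pic(Z_K)$.
Letting $K$ grow, we obtain $\Pic(Z)[p]_\chi\cong\Pic(\Zb_0)[p]_\chi$. A
differential $\diff\ub/\ub$ is regular if and only if $\dv(\ub)=p\bar{E}$ for
some divisor $\bar{E}$, and it is zero if and only if $\ub$ is a $p$th power.
So $\OO(\bar{E})\mapsto\diff\ub/\ub$ identifies $\Pic(\Zb_0)[p]$ with the group
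of regular logarithmic differentials. Altogether, $L\mapsto\diff\ub/\ub$ is an
isomorphism
\begin{equation} \label{isoeq}
   \Pic(Z)[p]_\chi\;\cong\;
   \{\text{regular logarithmic differentials on }\Zb_0\}_\chi .
\end{equation}
In view of Section \ref{sec1.3}, this proves Theorem \ref{thm2} (i).

\begin{prop} \label{datumprop}
  Every special cover gives rise to a special degeneration datum.
\end{prop}

\begin{proof}
By Theorem A we may choose the coordinate so that the branch points have
distinct finite reductions. By \eqref{isoeq}, $\diff\ub/\ub$ is nonzero and
regular and satisfies (i) and (ii) of Definition \ref{datumdef}. The component
$C$ of $\Yb$ above $\Zb_0$ therefore has function field
$k(\Zb_0)(\bar{y})=k(\Zb_0)^{1/p}$, where $\bar{y}^p=\ub$. The $p$th power map
$k(C)\to k(\Zb_0)$ is a field isomorphism, so $\diff\bar{y}/\bar{y}$ and
$\diff\ub/\ub$ have the same orders at corresponding points. Since
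$\psi^*y=\zeta_py$, the derivation constructed in Lemma \ref{fieldlem}
multiplies $\bar{y}$ by a constant. This constant is nonzero because
$\diff\bar{y}\neq 0$. Hence $\ord_\xi(\diff\bar{y}/\bar{y})=-\ord_\xi\partial$
for all $\xi\in C$, and Lemma \ref{fieldlem} gives Definition \ref{datumdef}
(iii).
\end{proof}

\subsection{The Kummer equation near a branch point} \label{sec3.3}

From now on $f$ is the cover of Theorem \ref{thm2} (i), and
$L\in\Pic(Z_R)[p]_\chi$ is its line bundle. A trivialization of $L^p$ turns the
$p$th power of a local generator of $L$ into a unit $u$, and $y^p=u$ is a local
equation for $Y\to Z$. These units are well defined up to constants and $p$th
powers of units.

Fix a point of $\Zb_0$ above $\tau_i$ and a parameter $t$ as in \eqref{teq}. We
abbreviate $h:=h_i$ and $\at:=\at_i$.

\begin{lem} \label{locallem}
  Over the open disk $v(t)>0$, the cover $Y\to Z$ has an equation $y^p=u$ with
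  $u\in R[[t]]$ and
  \begin{equation} \label{ueq}
     u\equiv\exp(b\,t^{\at})+c\,t^{h}\pmod{t^{h+1}},
  \end{equation}
  where $c\in R^\times$ and $b\in\m$, with $b=0$ if $i\leq 3$. Moreover:
  \begin{enumerate}
  \item If $v(b)\geq\rho_i$, then over the closed disk $v(t)\geq\rho_i/m_i$ the
    cover reduces to $w^p-w=\bar{F}(T)$, with $\bar{F}$ a polynomial of degree
    $h$.
  \item If $v(b)<\rho_i$, then over a smaller closed disk around $t=0$ it
    reduces to $w^p-w=T^{\at}$.
  \end{enumerate}
  In both cases, the $p$ points above $t=0$ have distinct reductions on this
  curve.
\end{lem}

\begin{proof}
Constants are $p$th powers in $\Kb$, so we may take $u$ in $U:=1+tR[[t]]$. This
group is a $\ZZ_p$-module on which the stabilizer of the point acts. The class
of $u$ in $U/U^p$ is a $\chi$-eigenvector, because $L$ is one. We may therefore
replace $u$ by its $\chi$-component in $U$. Then
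\[
    \frac{\diff u}{u}=\sum_{n\equiv\at\ (\mathrm{mod}\ m_i)}b_n\,t^{n-1}\diff t,
    \qquad b_n\in R,
\]
and this differential reduces to $\omega_0$. So $b_h$ is a unit. If $i\leq 3$
there is no earlier term. If $i>3$ the only earlier term has $n=\at$, and
$b_{\at}\in\m$. Since $\at$ and $h$ are prime to $p$, integrating and
exponentiating in $K[[t]]$ gives \eqref{ueq}, with $c=b_h/h$ and, for $i>3$,
$b=b_{\at}/\at$.

Put $t=\epsilon T$, where $\epsilon^h=\lambda^p$ in case (i) and
$b\,\epsilon^{\at}=\lambda^p$ in case (ii). For $i>3$ we have
$\rho_i+\at\rho_i/m_i=v(\lambda^p)$. So in case (i), $v(\epsilon)=\rho_i/m_i$
and $v(b\epsilon^{\at})\geq v(\lambda^p)$. In case (ii),
$v(\epsilon)>\rho_i/m_i$ and $v(\epsilon^h)>v(\lambda^p)$. By \eqref{numeq},
the terms $(bt^{\at})^j/j!$ of degree at most $h$ have $j<p$. Those with
$j\geq 2$ therefore vanish modulo $\lambda^p\m$ after the substitution, and so
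do all terms of $u$ of degree greater than $h$. Hence
\[
   u=1+\lambda^pF(T),\qquad
   F\equiv\lambda^{-p}\,(b\,\epsilon^{\at}\,T^{\at}+c\,\epsilon^hT^h)\pmod{\m},
\]
where $F$ has coefficients in $R$ and converges for $v(T)\geq 0$. Substitute
$y=1+\lambda w$ and divide by $\lambda^p$. Since $p/\lambda^{p-1}\equiv-1$
modulo $\m$, the equation reduces to $w^p-w=\bar{F}(T)$. The points
$y=\zeta_p^j$ above $t=0$ reduce to $w=j$.
\end{proof}

Everything now depends on the size of $b$. The next lemma shows that, to first
order, $b$ is a unit times $x_i-\xt_i$.

\begin{lem} \label{blem}
  Let $A$ be a nonzero quotient of $R/pR$, and let $\eta_j\in A$ be the image
  of $x_j-\xt_j$. Suppose that $\eta_j=0$ for $j\leq 3$ and $\eta_j^2=0$ for
  all $j$. Then the image of $b$ in $A$ is a unit times $\eta_i$.
\end{lem}

\begin{proof}
We may assume that $i>3$. The ring $A$ is an algebra over $k=W(k)/p$, and
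$x_j=\tau_j+\eta_j$ in $A$. For any $M\in\Pic(Z_A)[p]$, the logarithmic
derivatives of the local units attached to $M$ glue to a differential
$\omega(M)$ on $Z_A$, because $p=0$ in $A$. The map $M\mapsto\omega(M)$ is a
$\ZZ/m$-equivariant homomorphism. We shall compute $\omega(L|_{Z_A})$.

Away from the $\tau_j$, both $Z_A$ and $\Zb_0\otimes_kA$ are \'etale over
$\PP^1_A$, and they have the same reduction. So they are canonically and
equivariantly isomorphic there. Write $\omega_0=\diff\ub/\ub$, with
$\dv(\ub)=p\bar{E}$ and $\ub$ a unit above all the $\tau_j$. Through the
isomorphism, $\ub$ becomes a rational function $u_0$ on $Z_A$, and $\bar{E}$
becomes a Cartier divisor $E_0$.

Consider a point above $\tau_j$, with parameter $t$ on $Z_A$ as in \eqref{teq}.
Let $t_0$ be the corresponding parameter on $\Zb_0$, and write $\ub=\Phi(t_0)$
with $\Phi$ a power series over $k$. We have
$t_0^{m_j}=x-\tau_j=t^{m_j}+\eta_j$, so the isomorphism is given by
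$t_0=t+\eta_jt^{1-m_j}/m_j$. By Taylor's formula,
\begin{equation} \label{tayloreq}
    u_0=\Phi(t)\,\Big(1+\frac{\eta_j}{m_j}\,t^{1-m_j}\,
        \frac{\Phi'(t)}{\Phi(t)}\Big)\qquad\text{in } A((t)).
\end{equation}
For $j\leq 3$ we have $\eta_j=0$. For $j>3$, the series $t^{1-m_j}\Phi'/\Phi$
has order $h_j-m_j=\at_j>0$. In both cases $u_0$ is a unit of $A[[t]]$.

It follows that $\dv(u_0)=pE_0$ on all of $Z_A$. So $M:=\OO(E_0)$ lies in
$\Pic(Z_A)[p]$, has the same reduction as $L$, and satisfies
$\omega(M)=\diff u_0/u_0$. Away from the $\tau_j$ this differential is
$\omega_0\otimes 1$, so it is a $\chi$-eigenvector. It therefore does not
change when we replace $M$ by its $\chi$-component, and that component is
$L|_{Z_A}$ by Lemma \ref{piclem}. Thus the series $u$ of Lemma \ref{locallem}
satisfies $\diff u/u=\diff u_0/u_0$ over $A$. Comparing the coefficients of
$t^{\at-1}\diff t$ by means of \eqref{ueq} and \eqref{tayloreq}, we find
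$b=c_0\eta_i/m_i$ in $A$, where $c_0\in k^\times$ is the leading coefficient of
$\Phi'/\Phi$.
\end{proof}

\subsection{The proof of Theorem \ref{thm2}} \label{sec3.4}

Part (i) was proved in Section \ref{sec3.2}.

\begin{proof}[Proof of {\rm (ii)}]
Suppose that $x_i\in\D_i$ for all $i$. By \eqref{numeq}, Lemma \ref{blem}
applies with $A=R/pR$. At each point above $\tau_i$ with $i>3$ it gives
\[
    v(b)\geq\min\{1,\,v(x_i-\xt_i)\}\geq\rho_i .
\]
For $i\leq 3$ we have $b=0$. So we are always in case (i) of Lemma
\ref{locallem}.

Let $N$ be the number of points of $\Zb_0$ above $\tau_1,\ldots,\tau_r$. At
each of them, blow up $Z_R$ in the ideal $(t,\epsilon)$, where
$v(\epsilon)=\rho_i/m_i$. This attaches $N$ projective lines to $\Zb_0$. Let
$Y_R'$ be the normalization of the resulting model in the function field of
$Y$, and let $\Yb'$ be its special fiber. Above $\Zb_0$, the residue field
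extension is purely inseparable of degree $p$, since $\omega_0\neq 0$. Above
each line it is the Artin--Schreier extension of Lemma \ref{locallem} (i),
which has degree $p$ since $p\nmid h_i$. So $\Yb'$ has $N+1$ components and is
generically reduced. It is then reduced, because $Y_R'$ is normal.

The component above $\Zb_0$ has geometric genus $g_Z$, and the Artin--Schreier
components have geometric genus $(p-1)(h_i-1)/2$. By Definition \ref{datumdef}
(iii), these genera add up to
\[
    g_Z+\frac{p-1}{2}\,\deg\dv(\omega_0)=g_Z+(p-1)(g_Z-1)=g_Y .
\]
The arithmetic genus of $\Yb'$ is also $g_Y$. It exceeds the sum of the
geometric genera by $\sum_\xi\delta_\xi-N$, where $\delta_\xi$ is the
$\delta$-invariant of the point $\xi$. Hence $\sum_\xi\delta_\xi=N$. The $N$
Artin--Schreier components are pairwise disjoint and $\Yb'$ is connected, so
each of them meets the component above $\Zb_0$. This gives $N$ points with at
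least two branches. Each must have $\delta_\xi=1$, and so is a node, and there
can be no other singular point. Thus $Y'_R$ is semistable.

By Lemma \ref{locallem}, the ramification points of $f$ specialize to distinct
smooth points, $p$ of them on each Artin--Schreier component. The remaining
component has $N\geq 3$ nodes. So $Y_R'$ is the stable model $Y_R$. The special
fiber of $Y_R/H$ consists of $\PP^1_k$, over which $\fb$ is inseparable, and of
one tail for each disk $\D_i$. Over that tail $\fb$ is separable, with
$\sigma_i=h_i/m_i=\nu_i+a_i/m$. So $f$ is special.
\end{proof}

\begin{proof}[Proof of {\rm (iii)}]
The cover is special by (ii), applied with $\xt_i:=x_i$. By Lemma \ref{piclem}
for $R=W(k)$, the line bundle $L$ is defined over $K_0$, so we may take the
function $u$ of \eqref{Yeq} to be defined over $K_0$. Let
$\gamma\in\Gal(\Kb/K_0)$ satisfy $\gamma(\zeta_p)=\zeta_p^j$ with
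$j\in\chi(\ZZ/m)\subset\FF_p^\times$. The conjugate of $f$ by $\gamma$ has the
same equation $y^p=u$, with $\psi^*y=\zeta_p^j\,y$. It corresponds to
$L^{1/j}$, so it is isomorphic to $f$ by Section \ref{sec1.3}. Since $H$ has
trivial center, the $H$-cover $f$ has no nontrivial automorphism. These
isomorphisms are therefore unique and form a descent datum. So $f$ descends to
the fixed field of $\chi(\ZZ/m)\subset\FF_p^\times=\Gal(K_0(\zeta_p)/K_0)$.
\end{proof}

\begin{proof}[Proof of {\rm (iv)}]
Suppose that $x_j\in\D_j$ for $j\leq 3$, but not for all $j$. Put
$\mu:=\min_{j>3}v(x_j-\xt_j)>0$. There is an index $i>3$ with
\[
     v(x_i-\xt_i)<\min\{\rho_i,\,2\mu\}.
\]
Indeed, by \eqref{numeq}, an index attaining $\mu$ will do if $\mu\leq 1/2$,
and any index with $x_i\notin\D_i$ will do if $\mu>1/2$. Apply Lemma \ref{blem}
to the quotient of $R$ by the ideal of elements of valuation at least
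$\min\{1,2\mu\}$. In this ring $\eta_i\neq 0$, so
$v(b)=v(x_i-\xt_i)<\rho_i$.

For each of the four indices $j=1,2,3,i$, Lemma \ref{locallem} now gives a disk
around a point of $Z$ above $x_j$ over which $Y$ reduces to a curve
$w^p-w=\bar{F}(T)$ with $\deg\bar{F}=\at_j$. This curve separates $p\geq 3$
ramification points, so it is the component of $\Yb$ to which they specialize.
If $f$ were special, these four curves would lie above four different tails,
with $\sigma_j=\at_j/m_j<1$. But a special cover has only three such tails.
\end{proof}

%------------------------------------------------------------------

\end{document}
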